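\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,longtable,booktabs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bO}{\mathrm{O}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\OG}{\mathrm{OG6}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
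\newcommand{\cO}{\mathcal{O}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\op}{\oplus}

\title[O'Grady's sixfolds and an odd unimodular lattice]
{Nonsymplectic automorphisms of O'Grady's sixfolds\\
via an odd unimodular lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, by hand, of the classification of the invariant and
coinvariant sublattices of nonsymplectic automorphisms of prime order on
manifolds of \(\OG\) type, due to Grossi and corrected by Grossi and Muller.
We also recover the \(45\) conjugacy classes that they found by computer.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
An irreducible holomorphic symplectic manifold \(X\) is of \emph{\(\OG\) type}
if it deforms to the sixfold constructed by O'Grady \cite{OG}. Rapagnetta
\cite{Rap} proved that \(H^2(X,\Z)\), with the Beauville--Bogomolov--Fujiki
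form, is then isometric to
\[
\bL=\U^{3}\op[-2]^{2},
\]
a lattice of signature \((3,5)\). Exponents denote orthogonal sums. The choice
of an isometry \(\eta\colon H^2(X,\Z)\to\bL\) makes \((X,\eta)\) a
\emph{marked pair}.

\subsection{Automorphisms of manifolds of \texorpdfstring{\(\OG\)}{OG6} type}
We call a group \(G\subset\bO(\bL)\) of prime order \emph{effective
nonsymplectic} if, for some marked pair \((X,\eta)\) of \(\OG\) type, its
elements are induced by automorphisms of \(X\) and it acts nontrivially on the
line \(\eta(H^{2,0}(X))\). The problem is to list the invariant and coinvariant
sublattices \(\bL^G\) and \(\bL_G=(\bL^G)^\perp\) of these groups.

Grossi \cite[Theorem 1.2]{Gr} treated this problem by embedding \(\bL\) in
\(\U^5\). Her proof enumerates primitive embeddings in several stages, discards
some candidates and realizes others by explicit matrices. For odd primes it
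also uses the classification of nonsymplectic automorphisms of K3 surfaces.
Odd primes are covered as well by the general theory of Brandhorst and Cattaneo
\cite{BC}.

The list in \cite[Table 5]{Gr} is not correct as printed. Grossi and Muller
\cite{GM} showed that six pairs are missing and that the pair
\((\bL^G,\bL_G)=(\U(2)\op\D_4(-1),[2]^2)\) does not occur. They corrected the
intermediate tables, and they proved that there are \(45\) conjugacy classes by
running the algorithms of Brandhorst and Hofmann \cite{BH} in OSCAR. It is the
corrected statement that we prove here. The result is theirs, and our
contribution is the proof.

\subsection{Contents of the paper}
In Section~\ref{sec:prelim} we fix notation and observe that \(\bL\) has index
\(2\) in an odd unimodular lattice \(\bI\) with \emph{the same isometry group}.
Allcock \cite{All} used this device for the period lattice of Enriques
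surfaces. Since \(\bI\) is unimodular, an involution amounts to two lattices
and an isometry between their discriminant groups. Thus no primitive embeddings
have to be enumerated, and the action on the discriminant group of \(\bL\)
needs no separate treatment.

Call a lattice \emph{split} if it has the form \(M_0\op M_1(2)\) with \(M_0\)
and \(M_1\) unimodular. In Section~\ref{sec:I} we reduce the geometric problem
to a condition on signatures, and we prove the following result.

\begin{theorem}\label{thm:I}
Let \(S\) and \(T\) be lattices of signatures \((1,5-k)\) and \((2,k)\). They
are the invariant and coinvariant sublattices of an involution of \(\bI\) if
and only if they are split and have isometric discriminant bilinear forms.
There are \(38\) such pairs, listed in Table~\ref{tab:I}. Each comes from a
single conjugacy class, except for
\((S,T)=([2]\op[-2]^2,\ \U\op[2]\op[-2]^2)\), which comes from two.
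\end{theorem}

In Section~\ref{sec:L} we pass to even sublattices and treat the odd primes,
for which a determinant argument leaves six cases. This gives the main theorem.

\begin{theorem}[Grossi, Grossi--Muller]\label{thm:main}
A group \(G\subset\bO(\bL)\) of prime order \(p\) is effective nonsymplectic if
and only if \(p\in\{2,3,5,7\}\) and \((\bL^G,\bL_G)\) is one of the pairs listed
for \(p\) in Table~\ref{tab:L}. All \(41\) entries occur, and they correspond
to \(45\) conjugacy classes in \(\bO(\bL)\), distributed as in the table.
\end{theorem}

No result of \cite{Gr,GM,BC,BH} is used in the proofs.
Proposition~\ref{prop:glue} serves only to count conjugacy classes, and is not
needed for the list of pairs.

\section{Preliminaries}\label{sec:prelim}

The classical facts on lattices that we need are stated in \S\ref{ss:lattices}
and \S\ref{ss:gluing}. The lattice \(\bI\) is introduced in
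\S\ref{ss:isometries}.

\subsection{Lattices}\label{ss:lattices}
Lattices are integral and nondegenerate, but may be odd. For a lattice \(M\) we
write \(M^*\) for its dual, \(M^\sharp=M^*/M\) for its discriminant group, and
\(M_\ev\) for the sublattice of vectors of even square. The group \(M^\sharp\)
carries a \(\Q/\Z\)-valued bilinear form and, if \(M\) is even, a
\(\Q/2\Z\)-valued quadratic form \(q_M\). We say that \(M\) is
\emph{\(2\)-elementary} if \(2M^*\subset M\).

As usual, \(M(n)\) is \(M\) with the form multiplied by \(n\), the lattice
\([n]\) is spanned by a vector of square \(n\), and \(\U\) is the even
hyperbolic plane. The root lattices \(\A_n,\D_n\) are positive definite. We set
\[
I_{r,s}=[1]^r\op[-1]^s,\qquad
\bH_5=\begin{pmatrix}2&1\\1&-2\end{pmatrix},\qquad
\bK_7=\begin{pmatrix}-4&1\\1&-2\end{pmatrix}.
\]
We use the following facts.
\begin{enumerate}
\item[(F1)] An indefinite unimodular lattice is determined by its signature
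\((r,s)\) and its parity, and an even unimodular lattice has
\(r\equiv s \pmod 8\) \cite[Ch.~V]{Se}. A definite unimodular lattice of rank
at most \(7\) is diagonal \cite[Ch.~16]{CS}. So a unimodular lattice of rank at
most \(7\) is \(I_{r,s}\) if it is odd and \(\U^j\), \(j\ge0\), if it is even.

\item[(F2)] (Meyer) An indefinite lattice of rank at least \(5\) has a nonzero
isotropic vector \cite[Ch.~IV, \S3.2]{Se}.

\item[(F3)] (Lagrange, Gauss, Korkine--Zolotareff) Let \(\mu\) be a positive
definite real quadratic form of determinant \(d\) on \(\Z^n\). For
\(n=1,2,3,4\) there is \(x\neq0\) in \(\Z^n\) with \(\mu(x)^n\le c_nd\), where
\(c_n=1,\frac43,2,4\) respectively. For \(n=4\) the inequality can be made
strict unless \((\Z^4,\mu)\) is similar to \(\D_4\) \cite[Ch.~6]{Mart}.

\item[(F4)] An indefinite even lattice \(M\) is determined by its signature and
\(q_M\) whenever \(M^\sharp\) can be generated by \(\rk M-2\) elements
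\cite[Corollary 1.13.3]{Ni}.

\item[(F5)] (Milgram) For an even lattice \(M\) of signature \((r,s)\), the
class of \(r-s\) modulo \(8\) is an additive invariant of \(q_M\). For \(p\) an
odd prime, this invariant distinguishes the two nondegenerate quadratic forms
on \(\Z/p\Z\) \cite[\S1.11]{Ni}.
\end{enumerate}

\subsection{Gluing of lattices}\label{ss:gluing}
The overlattices of \(S\op T\) in which \(S\) and \(T\) are primitive are the
preimages in \(S^*\op T^*\) of graphs of anti-isometries \(\varphi\) from a
subgroup of \(S^\sharp\) onto a subgroup of \(T^\sharp\). This correspondence
is equivariant under \(\bO(S)\times\bO(T)\). The overlattice is unimodular
exactly when \(\varphi\) is a bijection \(S^\sharp\to T^\sharp\). If \(S\) and
\(T\) are even, it is even exactly when \(\varphi\) also reverses the quadratic
forms. See \cite[\S\S1.4--1.6, 1.16]{Ni}.

\subsection{Isometries}\label{ss:isometries}
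Put \(\bI=\U^3\op[-1]^2\). By (F1), this is the only unimodular lattice of
signature \((3,5)\).

\begin{lemma}\label{lem:odd}
We have \(\bL=\bI_\ev\) and \(\bO(\bL)=\bO(\bI)\).
\end{lemma}

\begin{proof}
Let \(u_1,u_2\) be the standard basis of \([-1]^2\). The even sublattice of
\([-1]^2\) is spanned by \(u_1+u_2\) and \(u_1-u_2\), which are orthogonal of
square \(-2\). Hence \(\bI_\ev=\bL\). The nonzero classes of \(\bL^\sharp\) are
those of \(\frac12(u_1\pm u_2)\), of square \(-\frac12\), and that of \(u_1\),
of square \(-1\). So \(\bI=\{x\in\bL^*: x^2\in\Z\}\), and an isometry of either
lattice preserves the other.
\end{proof}

In particular the image \(G^\sharp\) in \(\bO(\bL^\sharp)\) of a group
\(G\subset\bO(\bL)\) has order at most \(2\).

\begin{lemma}\label{lem:elem}
Let \(G\subset\bO(\bI)\) have prime order \(p\), and put \(S=\bI^G\) and
\(T=\bI_G\). Then \(\bL^G=S_\ev\) and \(\bL_G=T_\ev\). Moreover
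\(S^\sharp\cong T^\sharp\cong(\Z/p\Z)^a\) for some \(a\), and \(G\) acts
trivially on \(T^\sharp\).
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:odd}. As \(\bI\) is unimodular, it
is given by a \(G\)-equivariant anti-isometry \(S^\sharp\to T^\sharp\), and
\(G\) acts trivially on \(S^\sharp\). Finally, \(S^*\) is the image of \(\bI\)
under the orthogonal projection \(\frac1p\sum_{g\in G}g\), so
\(pS^*\subset S\).
\end{proof}

\section{Invariant and coinvariant lattices of
\texorpdfstring{\(\bI\)}{I}}\label{sec:I}

In \S\ref{ss:eff} we characterize the effective nonsymplectic groups. The rest
of the section concerns involutions. We show in \S\ref{ss:split} that their
eigenlattices are split, and we count the gluings in \S\ref{ss:unique}.
Theorem~\ref{thm:I} is proved in \S\ref{ss:proofI}.

\subsection{Effectiveness depends only on the signature}\label{ss:eff}
The argument below is the standard one, as in \cite[\S3.1]{Gr}. It rests on
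three results about manifolds \(X\) of \(\OG\) type.
\begin{enumerate}
\item[(G1)] Every \(\sigma\in\bL\otimes\C\) with \(\sigma^2=0\) and
\(\sigma\cdot\bar\sigma>0\) spans \(\eta(H^{2,0}(X))\) for some marked pair
\((X,\eta)\) \cite[Theorem 8.1]{Hu}.
\item[(G2)] If \(\NS(X)\) contains a class of positive square, then \(X\) is
projective \cite[Theorem 3.11 and Erratum]{Hu}.
\item[(G3)] An isometry of \(H^2(X,\Z)\) that preserves the orientation of
positive \(3\)-spaces is a monodromy operator \cite[Theorem 5.4]{MR}. A
monodromy operator that preserves the Hodge structure and fixes a K\"ahler
class is induced by an automorphism \cite[Theorem 1.3]{Mark}.
\end{enumerate}

\begin{proposition}\label{prop:eff}
A group \(G\subset\bO(\bL)\) of prime order \(p\) is effective nonsymplectic if
and only if \(\bL_G\) has signature \((2,k)\) for some \(k\).
\end{proposition}

\begin{proof}
Suppose that \(G\) is effective nonsymplectic. Averaging gives an invariant
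K\"ahler class, so \(\bL^G\) has a positive direction. The period \(\sigma\) is
orthogonal to \(\bL^G\), so its real and imaginary parts span a positive plane
in \(\bL_G\otimes\R\). This accounts for the three positive directions of
\(\bL\).

Conversely, let \(\bL_G\) have signature \((2,k)\) and let \(g\) generate
\(G\). We choose an eigenvector \(\sigma\in\bL_G\otimes\C\) of \(g\) with
\(\sigma^2=0\), \(\sigma\cdot\bar\sigma>0\) and \(\sigma^\perp\cap\bL=\bL^G\).
For \(p=2\), take \(\sigma=x+iy\), where \(x,y\) is an orthonormal basis of a
very general positive plane in \(\bL_G\otimes\R\). For \(p\) odd, some
eigenspace \(V\subset\bL_G\otimes\C\) contains a vector with
\(\sigma\cdot\bar\sigma>0\), and \(V\) is totally isotropic. A vector of
\(\bL\) orthogonal to \(V\) is orthogonal to the Galois conjugates of \(V\),
hence lies in \(\bL^G\). So a very general such \(\sigma\in V\) will do.

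By (G1) there is a marked pair \((X,\eta)\) with period \(\sigma\). Then
\(\eta(\NS(X))=\bL^G\), so \(X\) has an ample class by (G2), and \(g\) fixes
it. Since \(g\) also rotates the plane
\(\langle\operatorname{Re}\sigma,\operatorname{Im}\sigma\rangle\), it preserves
the orientation of a positive \(3\)-space. Now apply (G3).
\end{proof}

\begin{remark}
As in \cite{GM}, the manifold is allowed to depend on \(G\). This is necessary.
The proof shows that, on a \emph{given} marked pair, a group of prime order of
nonsymplectic Hodge isometries is induced by automorphisms exactly when it
fixes a K\"ahler class. This fails if the period is chosen orthogonal to a
vector of square \(-2\) in \(\bL_G\), because no K\"ahler class is then
orthogonal to that vector \cite[Theorem 1.2]{MR}.
\end{remark}

\subsection{The eigenlattices of an involution are split}\label{ss:split}

\begin{definition}
For a split lattice \(M=M_0\op M_1(2)\), put \(a=\rk M_1\). Put \(\delta=0\) if
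\(M_1\) is even (possibly zero), and \(\delta=1\) otherwise.
\end{definition}

For even \(M\) these are Nikulin's invariants \cite[\S3.6]{Ni}. The
discriminant bilinear form of \(M\) is the reduction of \(M_1\) modulo \(2\).
So, by (F1), in rank at most \(7\) it determines \((a,\delta)\) and is
determined by \((a,\delta)\). Note also that \(M\) has the same parity as
\(M_0\).

\begin{lemma}\label{lem:splitlist}
A split lattice of rank \(n\le7\) is determined by its signature \((r,s)\), its
parity and \((a,\delta)\). With \(\tau=|r-s|\), the invariants that occur are
the following.
\begin{itemize}
\item For \(\delta=1\) we need \(1\le a\le n\). There is an odd lattice if and
only if \(a<n\), and an even one if and only if \(a\equiv n\pmod2\) and
\(a\ge\tau\).
\item For \(\delta=0\) we need \(a\) even and \(a\le n-\tau\). There is an odd
lattice if and only if \(a<n\), and an even one if and only if \(\tau=0\).
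\end{itemize}
\end{lemma}

\begin{proof}
Apply (F1). If one of \(M_0,M_1\) is even, it is a sum of copies of \(\U\), and
the signature of the other is determined. If both are odd, then \(M\) is a sum
of lattices \([\pm1]\) and \([\pm2]\). The signs can be redistributed at will,
because the basis \((1,1),(2,1)\) shows that
\([1]\op[-2]\cong[-1]\op[2]\). The existence conditions say that the required
copies of \(\U\) and \(\U(2)\) fit into the signature, and that an odd summand
is nonzero.
\end{proof}

The next lemma adapts the classical way of diagonalizing unimodular lattices.
By a \emph{split summand} we mean a nonzero orthogonal summand of the form
\(N\) or \(N(2)\), with \(N\) unimodular.

\begin{lemma}\label{lem:summand}
Let \(M\) be a \(2\)-elementary lattice of rank \(n\).
\begin{enumerate}
\item[(i)] If \(M\) has a nonzero isotropic vector, it has a split summand of
signature \((1,1)\).
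\item[(ii)] If \(n\le4\), then \(M\) is split or isometric to \(\D_4(\pm1)\).
\end{enumerate}
\end{lemma}

\begin{proof}
Write \(|\det M|=2^a\). The lattice \(M'=M^*(2)\) is \(2\)-elementary, with
\(|\det M'|=2^{n-a}\) and \(M''\cong M\). The operation \(M\mapsto M'\)
respects orthogonal sums, exchanges \(N\) and \(N(2)\) for unimodular \(N\),
and fixes \(\D_4(\pm1)\).

(i) Let \(e\) be primitive and isotropic, and let \(e\cdot M=d\Z\) with
\(d>0\). Then \(e/d\) has order \(d\) in \(M^\sharp\), so \(d\le2\). If
\(d=1\), choose \(f\in M\) with \(e\cdot f=1\). The plane
\(\langle e,f\rangle\) is unimodular, hence is a summand. If \(d=2\), choose
\(f\in M^*\) with \(e\cdot f=1\). In \(M'\) the vector \(e/2\) is isotropic and
has product \(1\) with \(f\), so the first case applies to \(M'\).

(ii) By induction it suffices to find one split summand when \(M\) is nonzero
and not \(\D_4(\pm1)\). Replacing \(M\) by \(M'\) if necessary, we assume
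\(a\le n/2\). Write \(M\otimes\R=V_+\op V_-\) with \(V_+\) positive and \(V_-\)
negative definite. Let \(\mu\) be the positive definite form obtained by
changing the sign on \(V_-\). It has determinant \(2^a\), and
\(|x^2|\le\mu(x)\) with equality only on \(V_+\cup V_-\).

By (F3) there is a nonzero \(x\in M\) with \(\mu(x)<2\), unless
\((M,\mu)\cong\D_4\). In the latter case \(M\) is indefinite. As the root
system \(\D_4\) is irreducible, some root \(x\) lies outside \(V_+\cup V_-\).
In both cases \(x^2\in\{0,\pm1\}\), so either (i) applies or \(\Z x\) is a
split summand.
\end{proof}

\begin{proposition}\label{prop:split}
Let \(G\subset\bO(\bI)\) have order \(2\), with \(S=\bI^G\) of signature
\((1,5-k)\) and \(T=\bI_G\) of signature \((2,k)\). Then \(S\) and \(T\) are
split.
\end{proposition}

\begin{proof}
Both are \(2\)-elementary by Lemma~\ref{lem:elem}. While the rank is at least
\(5\), remove split summands of signature \((1,1)\), using (F2) and
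Lemma~\ref{lem:summand}(i). What remains has rank at most \(4\), and it is
definite of rank \(4\) only if we started from signature \((1,5)\).

By Lemma~\ref{lem:summand}(ii), the only case left to exclude is \(k=0\) and
\(S=P\op\D_4(-1)\), with \(P\) a split plane. Here \(\rk T=2\) and
\(S^\sharp\cong T^\sharp\), so \(P\) is unimodular and \(T\) is a positive
definite split lattice with \(a=2\). Thus \(T=[2]^2\). But the discriminant
bilinear form of \(\D_4(-1)\) is alternating and that of \([2]^2\) is not.
\end{proof}

\subsection{Uniqueness of the gluing}\label{ss:unique}

\begin{proposition}\label{prop:glue}
Let \(S=S_0\op S_1(2)\) and \(T=T_0\op T_1(2)\) be split lattices of signatures
\((1,5-k)\) and \((2,k)\), with the same \((a,\delta)\). Then
\(\bO(S)\times\bO(T)\) acts transitively on the isometries
\(\varphi\colon S^\sharp\to T^\sharp\), unless \(S=[2]\op[-2]^2\) and
\(T=\U\op[2]\op[-2]^2\). In that case there are two orbits.
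\end{proposition}

\begin{proof}
We have \(a\le\min(6-k,k+2)\le4\), and we may assume \(a>0\).

Let \(\delta=0\). The signature of \(S\) forces \(S_1=T_1=\U\). By
Lemma~\ref{lem:splitlist}, \(S\) and \(T\) are not both even, so one of them
has a summand \([\epsilon]\op\U(2)\) with \(\epsilon=\pm1\). Let \(z,e,f\) be
its standard basis, with \(z^2=\epsilon\) and \(e\cdot f=2\). The isometries
\[
(z,e,f)\mapsto(z,f,e),\qquad
(z,e,f)\mapsto(z-\epsilon e,\ e,\ f-\epsilon e+2z)
\]
generate \(\mathrm{GL}_2(\F_2)\) on the discriminant group. So there is one
orbit.

Let \(\delta=1\). Choose orthogonal bases \((s_i)\) of \(S_1\) and \((t_i)\) of
\(T_1\), with squares \(\pm1\). They are orthonormal modulo \(2\). Listing the
vectors of odd weight shows that, up to order, \(\F_2^a\) has only one
orthonormal basis for \(a\le3\). For \(a=4\) it has exactly one more, obtained
by adding to each basis vector the sum of all four.

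Suppose \(a\le3\). Then \(\varphi\) matches the \(s_i\) with the \(t_i\), and
we are free to permute basis vectors of equal square. Hence there is one orbit
if \(S_1\) or \(T_1\) can be chosen negative definite. By
Lemma~\ref{lem:splitlist}, this is possible for \(S_1\) if \(S_0\ne0\). It is
possible for \(T_1\) if \(T_0\) has rank at least \(4\), or is odd of rank at
least \(2\). If \(S_0=0\), then \(a=6-k\), so \(k\geq3\) and \(\rk T_0=2k-4\).
This leaves only \(k=3\), \(T_0=\U\) and \(S_1=T_1=I_{1,2}\), which is the
exceptional pair. There the positive \(s_i\) is matched with a positive or with
a negative \(t_j\). These two possibilities are inequivalent, because only the
first carries \(q_S\) to \(q_T\).

Suppose \(a=4\). Then \(k=2\), \(S_0=T_0=0\), \(S_1=I_{1,3}\) and
\(T_1=I_{2,2}\), say with \(s_1^2=t_1^2=t_2^2=1\). The vector \(v=\sum s_i\)
has square \(-2\). The reflection in \(v\) takes \((s_i)\) to a basis
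\((s_i')\) with \(s_i'\equiv s_i+v\pmod 2\). Composing with it if necessary, we
may assume that \(\varphi\) matches the \(s_i\) with the \(t_i\). The vectors
\[
t_1'=t_2+t_3+t_4,\quad t_2'=t_1+t_3-t_4,\quad
t_3'=-t_1+t_2+t_4,\quad t_4'=t_1+t_2+t_3
\]
form an orthogonal basis of \(T_1\), with \((t_i')^2=-t_i^2\) and
\(t_i'\equiv t_i+\sum_j t_j\pmod2\). So if \(\varphi\) matches \(s_i\) with
\(t_j\), it also matches \(s_i'\) with \(t_j'\). In one of these two pairs of
bases, the positive basis vector of \(S_1\) has a positive partner. Hence there
is one orbit.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:I}}\label{ss:proofI}
On a group killed by \(2\), isometries and anti-isometries of bilinear forms
are the same thing. So the conditions are necessary by
Proposition~\ref{prop:split} and \S\ref{ss:gluing}. Conversely, an isometry
\(S^\sharp\to T^\sharp\) defines a unimodular overlattice of \(S\op T\) of
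signature \((3,5)\). This overlattice is isometric to \(\bI\), and
\(\id_S\op(-\id_T)\) preserves it.

The conjugacy classes with given \((S,T)\) are the orbits counted in
Proposition~\ref{prop:glue}. Finally, Table~\ref{tab:I} is
Lemma~\ref{lem:splitlist} written out for \((n,\tau)=(k+2,|k-2|)\) and
\((n,\tau)=(6-k,|k-4|)\). \qed

{\small
\begin{longtable}{rcccll}
\caption{The pairs of Theorem~\ref{thm:I}. Within a row, every choice of \(T\)
occurs with every choice of \(S\).}\label{tab:I}\\
\toprule
No.&\(k\)&\(a\)&\(\delta\)&\(T=\bI_G\)&\(S=\bI^G\)\\
\midrule
\endfirsthead
\toprule
No.&\(k\)&\(a\)&\(\delta\)&\(T=\bI_G\)&\(S=\bI^G\)\\
\midrule
\endhead
\bottomrule
\endlastfoot
1&0&0&0&\(I_{2,0}\)&\(I_{1,5}\)\\
2&0&1&1&\(I_{1,0}\op[2]\)&\(I_{1,4}\op[-2]\)\\
3&0&2&1&\([2]^2\)&\(I_{1,3}\op[-2]^2\)\\
\midrule
4&1&0&0&\(I_{2,1}\)&\(I_{1,4}\)\\
5&1&1&1&\(I_{2,0}\op[-2]\) or \(\U\op[2]\)&\(I_{1,3}\op[-2]\)\\
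6&1&2&0&\(I_{1,0}\op\U(2)\)&\(I_{0,3}\op\U(2)\)\\
7&1&2&1&\(I_{0,1}\op[2]^2\)&\(I_{1,2}\op[-2]^2\)\\
8&1&3&1&\([2]^2\op[-2]\)&\(I_{0,2}\op[2]\op[-2]^2\) or \(\U\op[-2]^3\)\\
\midrule
9&2&0&0&\(I_{2,2}\) or \(\U^2\)&\(I_{1,3}\)\\
10&2&1&1&\(I_{1,2}\op[2]\)&\(I_{1,2}\op[-2]\)\\
11&2&2&0&\(I_{1,1}\op\U(2)\) or \(\U\op\U(2)\)&\(I_{0,2}\op\U(2)\)\\
12&2&2&1&\(I_{0,2}\op[2]^2\) or \(\U\op[2]\op[-2]\)&\(I_{0,2}\op[2]\op[-2]\) or \(\U\op[-2]^2\)\\
13&2&3&1&\(I_{1,0}\op[2]\op[-2]^2\)&\(I_{0,1}\op[2]\op[-2]^2\)\\
14&2&4&1&\([2]^2\op[-2]^2\)&\([2]\op[-2]^3\)\\
\midrule
15&3&0&0&\(I_{2,3}\)&\(I_{1,2}\)\\
16&3&1&1&\(I_{1,3}\op[2]\) or \(\U^2\op[-2]\)&\(I_{0,2}\op[2]\) or \(\U\op[-2]\)\\
17&3&2&0&\(I_{1,2}\op\U(2)\)&\(I_{0,1}\op\U(2)\)\\
18&3&2&1&\(I_{1,2}\op[2]\op[-2]\)&\(I_{0,1}\op[2]\op[-2]\)\\
19&3&3&1&\(I_{0,2}\op[2]^2\op[-2]\) or \(\U\op[2]\op[-2]^2\)&\([2]\op[-2]^2\)\\
\midrule
20&4&0&0&\(I_{2,4}\)&\(I_{1,1}\) or \(\U\)\\
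21&4&1&1&\(I_{1,4}\op[2]\)&\(I_{1,0}\op[-2]\)\\
22&4&2&0&\(I_{1,3}\op\U(2)\)&\(\U(2)\)\\
23&4&2&1&\(I_{1,3}\op[2]\op[-2]\) or \(\U^2\op[-2]^2\)&\([2]\op[-2]\)\\
\midrule
24&5&0&0&\(I_{2,5}\)&\(I_{1,0}\)\\
25&5&1&1&\(I_{2,4}\op[-2]\)&\([2]\)\\
\end{longtable}
}

\section{Invariant and coinvariant lattices of
\texorpdfstring{\(\bL\)}{L}}\label{sec:L}

Throughout this section \(G=\langle g\rangle\subset\bO(\bL)\) has prime order
\(p\), and \(\bL_G\) has signature \((2,k)\). We read off the case \(p=2\) in
\S\ref{ss:two}, treat odd \(p\) in \S\ref{ss:oddp}, and conclude in
\S\ref{ss:proofL}.

\subsection{Order 2}\label{ss:two}
By Lemma~\ref{lem:elem}, we only have to take even sublattices in
Table~\ref{tab:I}. This affects only the summands \(I_{r,s}\). By (F1) we have
\(I_{r,s}\cong\U\op I_{r-1,s-1}\) when \(r,s\ge1\) and \(r+s\ge3\). Moreover
\begin{equation}\label{eq:even}
(I_{1,1})_\ev=\U(2),\qquad
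(I_{n,0})_\ev=[4],\ [2]^2,\ \A_3,\ \D_4\quad\text{for } n=1,2,3,4,
\end{equation}
and likewise with the opposite sign. Substituting gives the first two parts of
Table~\ref{tab:L}. In No.~3 we have rewritten \(\U(2)\op[-2]\) as
\([2]\op[-2]^2\).

Three pairs arise twice in this way, namely Nos.~9, 13 and 21. The \(35\)
listed pairs are distinct. Indeed, any two differ in their signatures, in their
discriminant groups, or in whether the discriminant quadratic forms are
integral on the elements of order \(2\).

The action on \(\bL^\sharp\) can also be read off from Table~\ref{tab:I}.

\begin{lemma}\label{lem:sharp}
The group \(G^\sharp\) is trivial if and only if \(k\equiv a\pmod2\).
\end{lemma}

\begin{proof}
Let \(w\in\bI\) be characteristic, that is, \(w\cdot x\equiv x^2\pmod2\) for
all \(x\in\bI\). Then \(\bL^*=\bI+\Z\frac w2\), so \(G^\sharp\) is trivial
exactly when \(y=\frac12(w-gw)\) lies in \(\bL\). Since \(gw\) is also
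characteristic, \(y\) lies in \(\bI\). It is the orthogonal projection of \(w\)
to \(T=T_0\op T_1(2)\), so its component in \(T_0\) is characteristic for
\(T_0\). Hence \(y^2\equiv\rk T_0=k+2-a\pmod2\).
\end{proof}

\subsection{Order 3, 5, 7}\label{ss:oddp}
Let \(p\) be odd, so that \(G^\sharp\) is trivial, and put \(T=\bI_G\). For
\(x\in T\) we have
\begin{equation}\label{eq:Teven}
0=x\cdot\sum_{i=0}^{p-1}g^ix=x^2+2\sum_{i=1}^{(p-1)/2}x\cdot g^ix .
\end{equation}
Thus \(T\) is even and \(T=\bL_G\).

We regard \(T\) as a hermitian lattice over a cyclotomic ring, a classical
point of view which is also that of \cite{BC}. Let \(\zeta\) be a primitive
\(p\)-th root of unity, acting on \(T\) as \(g\). Put \(\cO=\Z[\zeta]\) and
\(\pi=\zeta-\zeta^{-1}\). The element \(\pi\) has norm \(p\), the ideal
\(\pi\cO\) equals \((1-\zeta)\cO\), and the different is \(\pi^{p-2}\cO\). As
\(p-1\le\rk T\le7\), we have \(p\le7\). So \(\cO\) is a principal ideal domain,
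and \(T\) is a free \(\cO\)-module, say of rank \(m\).

\begin{lemma}\label{lem:six}
With \(a\) as in Lemma~\ref{lem:elem}, the triple \((p,m,a)\) is one of
\[
(3,1,1),\quad(3,2,0),\quad(3,2,2),\quad(3,3,1),\quad(5,1,1),\quad(7,1,1).
\]
\end{lemma}

\begin{proof}
Since \(G\) acts trivially on \(T^\sharp\), we have \(\pi T^*\subset T\), so
\(a\le m\). The form \((x,y)\mapsto x\cdot\pi y\) on \(T\) is alternating, so
its determinant \(\pm p^{a+m}\) is a square. Hence \(a\equiv m\pmod2\).
Finally, \(m(p-1)\le7\) and \(a\le\rk\bI^G=8-m(p-1)\).
\end{proof}

\begin{proposition}\label{prop:T}
For each of these triples there is, up to isomorphism, exactly one pair
\((T,G)\) with the following properties: \(T\) is an even lattice of rank
\(m(p-1)\) with two positive directions, and \(G\subset\bO(T)\) is a group of
order \(p\) that fixes no nonzero vector and acts trivially on
\(T^\sharp\cong(\Z/p\Z)^a\). In the order of Lemma~\ref{lem:six}, the lattices
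are
\[
\A_2,\quad \U^2,\quad \U\op\U(3),\quad \U^2\op\A_2(-1),\quad
\U\op\bH_5,\quad \U^2\op\bK_7 .
\]
Every isometry of \(T^\sharp\) is induced by an isometry of \(T\) commuting
with \(G\).
\end{proposition}

\begin{proof}
There is a unique hermitian form \(h\) on \(T\), with values in \(\Q(\zeta)\),
such that \(x\cdot y=\Tr h(x,y)\). We have
\(T^*=\{y: h(T,y)\subset\pi^{2-p}\cO\}\).

\emph{Case \(m=1\).} Here \(T=\cO\) and \(h(x,y)=\alpha x\bar y\), with
\(\alpha\) in the real field \(F=\Q(\zeta+\zeta^{-1})\). The condition \(a=1\)
means that \(T^*=\pi^{-1}\cO\), that is,
\(\alpha=u(\pi\bar\pi)^{(3-p)/2}\) for a unit \(u\) of \(F\). The signature
condition means that \(u\) is positive at exactly one real place. Conversely,
any such \(u\) gives a pair as required, the lattice being even by
\eqref{eq:Teven}.

The units of \(F\) take every pattern of signs. This is clear for \(p=3\), and
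for \(p=5,7\) the unit \(-(\zeta+\zeta^{-1})\) has exactly one negative
conjugate. By Dirichlet's theorem there are \(2^{[F:\Q]}\) units modulo
squares, so a unit is determined up to squares by its signs. Changing the basis
of \(T\) multiplies \(u\) by the square of any unit we like. Changing the
generator of \(G\) permutes the real places transitively. Hence \((T,G)\)
exists and is unique. For \(p=3\) the lattice is \(\A_2\), and for \(p=5,7\) it
is identified by (F5) and (F4).

\emph{Case \(p=3\), \(m\ge2\).} Now \(h(x,x)=x^2/2\in\Z\), and there is an
isotropic vector \(e\) that is primitive over \(\cO\). For \(m=3\) this follows
from (F2). For \(m=2\), the formula \(|\det T|=3^m(\det h)^2\) gives
\(-\det h\in\{1,\frac13\}\). These numbers are norms from \(\Q(\zeta)\), so
\(h\) is isotropic.

Suppose \(a\le1\). If \(h(e,T)\subset\cO\), then \(e/\pi\) would be a nonzero
isotropic element of \(T^\sharp\), which is impossible. So there is \(f\in T\)
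with \(h(e,f)=\pi^{-1}\). Since \(\Tr(\pi^{-1}\cO)=\Z\), adding a multiple of
\(e\) to \(f\) makes \(h(f,f)=0\). The hermitian plane \(\cO e+\cO f\) is then
completely determined. As a lattice it is even unimodular of signature
\((2,2)\), so it is a summand \(\U^2\). Its complement is zero if \(m=2\). If
\(m=3\), the complement is negative definite of determinant \(3\), so it is
\(\cO\) with \(h=-x\bar y\), which is \(\A_2(-1)\).

Suppose \(a=m=2\). Then \(\pi T^*=T\), so \(h\) is \(\cO\)-valued and
unimodular. Choose \(f\) with \(h(e,f)=1\). Since \(\Tr\cO=\Z\), we can arrange
that \(h(f,f)=1\). Then \(\cO f\) splits off and
\(h\cong\langle1,-1\rangle\). Thus \(T=\A_2\op\A_2(-1)\), which is
\(\U\op\U(3)\) by (F4). The three hermitian lattices just found have the
required properties.

For the last claim, \(\bO(T^\sharp)=\{\pm1\}\) if \(a=1\). If \(a=2\), the only
nonisotropic elements of \(T^\sharp\) are the generators of \(\A_2^\sharp\), of
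square \(\frac23\), and those of \(\A_2(-1)^\sharp\), of square \(-\frac23\).
So \(\bO(T^\sharp)\) is induced by \(\pm\id\) on the two summands.
\end{proof}

\begin{proposition}\label{prop:oddL}
Each triple of Lemma~\ref{lem:six} comes from exactly one conjugacy class of
groups \(G\subset\bO(\bL)\), and \(\bL^G\) is as in Table~\ref{tab:L}.
\end{proposition}

\begin{proof}
Put \(N=\bL^G\). The groups \(\bL/(N\op T)\) and \(T^\sharp\) are \(p\)-groups,
while \(\bL^\sharp\) is a \(2\)-group. Hence \(\bL\) is obtained by gluing all
of \(T^\sharp\) to the \(p\)-part of \(N^\sharp\), and
\begin{equation}\label{eq:qN}
q_N\cong q_{\bL}\op(-q_T).
\end{equation}
Conversely, let \(N\) be an even lattice of signature \((1,5-k)\) satisfying
\eqref{eq:qN}. Gluing it to \(T\) gives a lattice isometric to \(\bL\), by
(F4), and \(G\) extends by the identity on \(N\). By the last claim of
Proposition~\ref{prop:T}, all gluings give conjugate groups. It remains to show
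that the lattice \(N\) in the table satisfies \eqref{eq:qN}, and that no other
does.

For \(a=0,2\) the relation \eqref{eq:qN} is evident. For \(a=1\), note that the
discriminant forms of \([6]\), \([-10]\) and \([14]\) have \(2\)-part
\(q_{[-2]}\). So in each case the \(2\)-part of \(q_N\) is \(q_{\bL}\), and
(F5) then forces the \(p\)-part to be \(-q_T\).

If \(\rk N\ge4\), uniqueness follows from (F4). Otherwise \(\rk N=2\) and
\(p\in\{3,7\}\). Then \eqref{eq:qN} gives \(N=M(2)\), where \(M\) is a binary
lattice of determinant \(-p\). It is anisotropic, so it has a reduced Gram
matrix \(\left(\begin{smallmatrix}A&B\\B&C\end{smallmatrix}\right)\) with
\(A\neq0\) and \(|2B|\le|A|\le|C|\). Then \(AC<0\) and \(|AC|+B^2=p\). So
either \(A=\pm1\), or the form is \(\pm(2x^2\pm2xy-3y^2)\). In both cases \(M\)
represents \(1\) or \(-1\). Hence \(N\) is \([-2]\op[2p]\) or
\([2]\op[-2p]\), and only the first has \(2\)-part \(q_{\bL}\).
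\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ss:proofL}
By Proposition~\ref{prop:eff}, the effective nonsymplectic groups of prime
order are those for which \(\bL_G\) has signature \((2,k)\). For \(p=2\),
Theorem~\ref{thm:I} and \S\ref{ss:two} show that they form \(39\) conjugacy
classes and give exactly the first \(35\) entries of Table~\ref{tab:L}. For odd
\(p\), Lemma~\ref{lem:six} and Propositions~\ref{prop:T} and~\ref{prop:oddL}
show that they form \(6\) classes and give the remaining entries. Conversely,
every lattice \(\bL_G\) in the table has signature \((2,k)\), so any group with
one of these pairs is effective nonsymplectic. \qed

{\small
\begin{longtable}{lccllcc}
\caption{The pairs of Theorem~\ref{thm:main}. The column ``row'' refers to
Table~\ref{tab:I}. A dagger marks the pairs added in \cite{GM}.}\label{tab:L}\\
\toprule
No.&\(p\)&\(|G^\sharp|\)&\(\bL_G\)&\(\bL^G\)&row&classes\\
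\midrule
\endfirsthead
\toprule
No.&\(p\)&\(|G^\sharp|\)&\(\bL_G\)&\(\bL^G\)&row&classes\\
\midrule
\endhead
\bottomrule
\endlastfoot
1&2&1&\(\U^2\op[-2]^3\)&\([2]\)&25&1\\
2&2&1&\(\U\op[2]\op[-2]^3\)&\([2]\op[-2]\)&23&1\\
3\(^\dagger\)&2&1&\(\U\op[2]\op[-2]^3\)&\(\U(2)\)&22&1\\
4&2&1&\(\U^2\op[-2]^2\)&\(\U\)&20&1\\
5&2&1&\(\U^2\op[-2]^2\)&\([2]\op[-2]\)&23&1\\
6&2&1&\(\U^2\op[-2]^2\)&\(\U(2)\)&20&1\\
7&2&1&\([2]^2\op[-2]^3\)&\([2]\op[-2]^2\)&19&1\\
8&2&1&\(\U\op[2]\op[-2]^2\)&\(\U\op[-2]\)&16&1\\
9&2&1&\(\U\op[2]\op[-2]^2\)&\([2]\op[-2]^2\)&16, 19&3\\
10&2&1&\(\U^2\op[-2]\)&\([2]\op[-2]^2\)&16&1\\
11&2&1&\(\U^2\op[-2]\)&\(\U\op[-2]\)&16&1\\
12&2&1&\([2]^2\op[-2]^2\)&\(\U\op[-2]^2\)&12&1\\
13&2&1&\([2]^2\op[-2]^2\)&\([2]\op[-2]^3\)&12, 14&2\\
14&2&1&\(\U(2)^2\)&\(\U(2)\op[-2]^2\)&11&1\\
15&2&1&\(\U\op[2]\op[-2]\)&\([2]\op[-2]^3\)&12&1\\
16&2&1&\(\U\op[2]\op[-2]\)&\(\U\op[-2]^2\)&12&1\\
17&2&1&\(\U\op\U(2)\)&\(\U(2)\op[-2]^2\)&11&1\\
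18&2&1&\(\U\op\U(2)\)&\(\U\op[-2]^2\)&9&1\\
19&2&1&\(\U^2\)&\(\U\op[-2]^2\)&9&1\\
20&2&1&\([2]^2\op[-2]\)&\([2]\op[-2]^4\)&8&1\\
21&2&1&\([2]^2\op[-2]\)&\(\U\op[-2]^3\)&5, 8&2\\
22&2&1&\(\U\op[2]\)&\(\U\op[-2]^3\)&5&1\\
23&2&1&\([2]^2\)&\(\U\op[-2]^4\)&3&1\\
24&2&1&\([2]^2\)&\(\U\op\D_4(-1)\)&1&1\\
\midrule
25\(^\dagger\)&2&2&\(\U^2\op\A_3(-1)\)&\([4]\)&24&1\\
26\(^\dagger\)&2&2&\(\U\op[2]\op\A_3(-1)\)&\([4]\op[-2]\)&21&1\\
27&2&2&\(\U\op\U(2)\op[-4]\)&\(\U(2)\op[-4]\)&17&1\\
28&2&2&\(\U\op[2]\op[-2]\op[-4]\)&\([2]\op[-2]\op[-4]\)&18&1\\
29&2&2&\(\U^2\op[-4]\)&\(\U\op[-4]\)&15&1\\
30\(^\dagger\)&2&2&\([2]\op[-2]^2\op[4]\)&\([2]\op[-2]^2\op[-4]\)&13&1\\
31&2&2&\(\U\op[2]\op[-4]\)&\(\U\op[-2]\op[-4]\)&10&1\\
32\(^\dagger\)&2&2&\(\U(2)\op[4]\)&\(\U(2)\op\A_3(-1)\)&6&1\\
33&2&2&\([2]^2\op[-4]\)&\(\U\op[-2]^2\op[-4]\)&7&1\\
34&2&2&\(\U\op[4]\)&\(\U\op\A_3(-1)\)&4&1\\
35\(^\dagger\)&2&2&\([2]\op[4]\)&\(\U\op\A_3(-1)\op[-2]\)&2&1\\
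\midrule
36&3&1&\(\U^2\op\A_2(-1)\)&\([-2]\op[6]\)&--&1\\
37&3&1&\(\U^2\)&\(\U\op[-2]^2\)&--&1\\
38&3&1&\(\U\op\U(3)\)&\(\U(3)\op[-2]^2\)&--&1\\
39&3&1&\(\A_2\)&\(\U\op\A_2(-1)\op[-2]^2\)&--&1\\
40&5&1&\(\U\op\bH_5\)&\(\U\op[-2]\op[-10]\)&--&1\\
41&7&1&\(\U^2\op\bK_7\)&\([-2]\op[14]\)&--&1\\
\end{longtable}
}

\end{document}
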